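\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Definition}{\hspace{\parindent}\bf Definition}[section]

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Fretting wear: the limit profile\\ and a singularity in finite time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the evolution problem for the wear of an elastic contact in partial slip,
$$
\frac{\partial w}{\partial t}=\Phi(g^*)\,p,\qquad w(x,0)=0,\qquad x\in\R^N,\ t>0.
$$
Here $p$ and $g^*$ are the pressure and the gap in two obstacle problems for
$(-\Delta)^{1/2}$ posed on the worn profile, so the contact area is unknown.
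There is a unique global solution, and it converges to the limit profile of
Ciavarella and Hills, which does not depend on the wear law $\Phi$. The
crack-type singularity of the limit pressure has been expected to take an
infinite time to form. We prove that under Archard's law, $\Phi(s)=s$, it forms
in finite time. For Hertzian contacts and $\Phi(s)=s^a$, $a\ge1$, the pressure
on the stick zone becomes unbounded in finite time if and only if $a<4/3$.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\dfrac{\partial w}{\partial t}=\Phi(g^*)\,p, &\qquad x\in\R^N,\ t>0,\\[3mm]
w(x,0)=0, &\qquad x\in\R^N,
\end{array}
\right.
\end{equation}
for the depth $w$ of material that an elastic contact loses under small
tangential oscillations, a process known as fretting. We allow any $N\ge1$; the
physical cases are $N=1$ and $N=2$.

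The functions $p$ and $g^*$ depend on $w$ in a nonlocal way. Let $G$ be the
potential operator that inverts $\Lambda=(-\Delta)^{1/2}$, see \eqref{eq:G}
below. Given a profile $h$ and a load $P>0$, the frictionless contact problem
asks for a pressure $p$ and a number $\delta$ such that
\begin{equation}\label{eq:contact}
u=\delta-Gp,\qquad p\ge0,\qquad \int_{\R^N}p=P,\qquad g:=h-u\ge0,\qquad p\,g=0 .
\end{equation}
The function $g$ is the gap. In \eqref{eq:main}, $p$ is the pressure for the
worn profile $h+w(\cdot,t)$ and the load $P$, while $g^*$ is the gap for the
same profile and a smaller load $P^*\in(0,P)$.

This is the standard model of wear in partial slip, \cite{CH,GRF}. Two
elastically similar bodies with friction coefficient $\mu$ are pressed together
by a force $P$ and sheared by a force oscillating between $\pm Q$, $Q<\mu P$. Put
$P^*=P-Q/\mu$. By the theory of Cattaneo and Mindlin, in the general form due to
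Ciavarella \cite{Ci} and J\"ager \cite{Ja}, the bodies stick where $g^*=0$, and
at the other contact points they slip with amplitude proportional to $g^*$. This
is exact for $N=1$, and for $N=2$ if Poisson's ratio vanishes; otherwise it is
the customary approximation. Archard's law \cite{Ar} makes the wear per cycle
proportional to pressure times slip. If the number of cycles is treated as a
continuous variable $t$, we get \eqref{eq:main} with $\Phi(s)=s$.

The state in which wear stops is well known. Ciavarella and Hills \cite{CH}
observed that the stick zone does not move and must end up carrying the whole
load. Goryacheva, Rajeev and Farris \cite{GRF} computed the evolution
numerically and derived the final state in the plane case, see also \cite{HSP}.
Popov \cite{Po} found it for axisymmetric profiles and pointed out that it does
not depend on the wear law. The final pressure has an inverse square root
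singularity at the edge of the stick zone, as at the tip of a crack, which is
the reason for its interest in the study of fatigue. This singularity is
described as the outcome of infinitely many cycles, see for instance Hu, Lu,
Thouless and Barber \cite{HLTB}.

As far as we know, it has not been proved that Problem \eqref{eq:main} has a
solution, that the solution is unique, or that it approaches that state. The
rigorous results on wear that we are aware of either fix the contact area, which
makes the problem linear, see \cite{Pn} and its references, or place a compliant
layer between the bodies, \cite{KSS,SPS}. We settle the three questions, and we
show that under Archard's law the singularity is already present after a finite
time.

\medskip

\noindent{\sc The local problem. } Let $(p^*,u^*)$ solve \eqref{eq:contact} for
the unworn profile and the load $P^*$. Let $\zeta_0=h-u^*$ be its gap,
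$S=\{\zeta_0=0\}$ and $D=\R^N\setminus S$. We will see that the slip $v=u-u^*$,
extended harmonically to the half-space $\HH=\{(x,y):y>0\}$, solves a problem
with a dynamical boundary condition,
\begin{equation}\label{eq:local}
\left\{
\begin{array}{ll}
\Delta v=0 &\quad\mbox{in }\HH,\\
v=0 &\quad\mbox{on }S,\\[1mm]
\dfrac{\partial v}{\partial y}=\dfrac{\partial}{\partial t}B(x,v) &\quad\mbox{on }D,
\end{array}
\right.
\qquad\quad
B(x,s)=\int_{\zeta_0(x)}^{\max\{\zeta_0(x),s\}}\frac{d\sigma}{\Phi(\sigma)},
\end{equation}
with total flux $F=P-P^*$. Under Archard's law this is the nonlinear fractional
diffusion equation $\partial_t\log\max\{\zeta_0,v\}+\Lambda v=0$ in $D$. It is
parabolic where the bodies touch and elliptic where they do not.

The quantity $B(x,v)$ is the pressure accumulated at $x$ up to time $t$. Under
Archard's law it grows at most like a logarithm as $x$ approaches $S$, uniformly
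in time. Such a weak source cannot screen the edge of $S$ for ever, and this is
why the singularity appears.

To construct solutions of \eqref{eq:local} we discretize implicitly in time in
the half-space, and we use $L^1$ contraction. This is the method of de Pablo,
Quir\'os, Rodr\'\i guez and V\'azquez \cite{PQRV} for the fractional porous
medium equation; for local elliptic-parabolic equations see Alt and Luckhaus
\cite{AL}. Bonforte and V\'azquez \cite{BV} obtained pointwise bounds by
combining monotonicity in time with the time-integrated equation, and we use
that idea in Section~\ref{sect-limit}. The scaling argument in
Section~\ref{sect-archard} is of the type introduced by B\'enilan and Crandall
\cite{BC}. A local relative of our equation, $\zeta_t=\zeta\Delta\zeta$, is
studied in \cite{BDU}.

\medskip

\noindent{\sc Plan. } The results are stated in Section~\ref{sect-results}.
Sections~\ref{sect-exist} and~\ref{sect-uniq} deal with existence and
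uniqueness, Section~\ref{sect-limit} with convergence to the limit profile, and
Section~\ref{sect-sing} with the singularity. Section~\ref{sect-comments} has an
explicit example and some open questions. The facts from potential theory that
we need are in the Appendix.

\medskip

\noindent{\sc Notations. } We identify $\partial\HH$ with $\R^N$ and write
$X=(x,y)$. A function and its trace are denoted by the same letter. Integrals
with no indicated domain are over $\R^N$, and
$\EE(\varphi,\chi)=\int_\HH\nabla\varphi\cdot\nabla\chi$. With
$\gamma=\Gamma(\frac{N+1}2)\pi^{-\frac{N+1}2}$ we put
\begin{equation}\label{eq:G}
Gf(x,y)=\int K(x-z,y)f(z)\,dz,\qquad
K(X)=\left\{\begin{array}{ll}-\frac1\pi\log|X|,&N=1,\\[1mm]
\frac{\gamma}{N-1}|X|^{1-N},&N\ge2.\end{array}\right.
\end{equation}
Then $Gf$ is harmonic in $\HH$ and $-\partial_yGf=f$ on $\R^N$. Finally,
$d(x)=\mathop{\rm dist}(x,\partial S)$, and $c$, $C$ are positive constants that
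depend only on the data.

\section{Preliminaries and main results}\label{sect-results}

By a {\it pressure} we mean a nonnegative, compactly supported $p\in L^1(\R^N)$
such that $Gp$ is locally bounded. A {\it contact state} for $(h,P)$, with $h$
measurable, is a pair $(p,u)$, where $p$ is a pressure and \eqref{eq:contact}
holds almost everywhere. There is at most one, by Lemma~\ref{lem:kato}.

\begin{Definition}
A measurable function $w$ is a solution of Problem \eqref{eq:main} if for a.e.\
$t>0$ there are a contact state $(p(t),u(t))$ for $(h+w(t),P)$ and a contact
state for $(h+w(t),P^*)$, with gap $g^*(t)$, such that $p$ and $g^*$ are
measurable in $(x,t)$ and
$$
w(x,t)=\int_0^t\Phi(g^*(x,s))\,p(x,s)\,ds<\infty\qquad\mbox{for a.e. $x$ and all }t\ge0.
$$
\end{Definition}

The following hypotheses hold throughout the paper.

\begin{itemize}
\item[(H1)] $\Phi$ is locally Lipschitz on $[0,\infty)$, $\Phi(0)=0$, and
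$\Phi(s)>0$ for $s>0$.
\item[(H2)] $h(x)/\log|x|\to\infty$ as $|x|\to\infty$, and there is a contact
state $(p^*,u^*)$ for $(h,P^*)$. Its gap $\zeta_0$ is continuous, and
$S=\{\zeta_0=0\}$ is the closure of a bounded Lipschitz open set.
\end{itemize}

No symmetry is assumed, and $S$ need not be connected. We call the data
{\it Hertzian} if moreover $\partial S$ is of class $C^{1,1}$ and
$c\,d^{3/2}\le\zeta_0\le C\,d^{3/2}$ in $D$ near $S$. This is the case in
Hertz's problem, where $h$ is a positive definite quadratic form, \cite{Jo}.

The limit is expressed in terms of a flat punch of base $S$ under the load
$F=P-P^*$. Its pressure $m$ is $F$ times the equilibrium distribution of $S$. Let
$$
\psi=\mbox{const}-Gm,\qquad \psi=0\mbox{ on }S,\qquad\quad\Omega=\{x\in\R^N:\psi(x)>\zeta_0(x)\}.
$$
The set $\Omega$ is bounded, open and contained in $D$. By Lemma~\ref{lem:punch},
$m(x)\to\infty$ as $x\in S$ approaches $\partial S$, and
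$c\,d^{-1/2}\le m\le C\,d^{-1/2}$ on $S$ if $\partial S$ is $C^{1,1}$. Statements
about $p$ and $v$ are meant almost everywhere in $x$ and $t$.

\begin{Theorem}\label{th:exist}
Problem \eqref{eq:main} has a unique solution. The slip $v=u-u^*$ is
nondecreasing in time, and
\begin{equation}\label{eq:structure}
0\le v\le\psi,\qquad w=(v-\zeta_0)_+,\qquad g^*=\zeta_0+w .
\end{equation}
In particular the stick zone is always $S$, and the contact set $\{v\ge\zeta_0\}$
expands with time.
\end{Theorem}

The solution reaches the state predicted in \cite{CH,GRF,Po}, for every $\Phi$.

\begin{Theorem}\label{th:limit}
As $t\to\infty$,
$$
w(t)\to(\psi-\zeta_0)_+\quad\mbox{in }L^\infty(\R^N),\qquad
p(t)\to p^*+m\quad\mbox{in }L^1(\R^N).
$$
\end{Theorem}

Our main result concerns the way in which this happens.

\begin{Theorem}\label{th:sing}
Let $\Phi(s)=s^a$, and assume one of the following:

\noindent $i)$ $a=1$, and $\zeta_0\ge c\,d^k$ in $\Omega$ for some $k>0$;

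\noindent $ii)$ $1<a<4/3$, and the data are Hertzian.

\noindent Then there are $T_*,\lambda,C>0$ such that, with
$\varepsilon(t)=\min\{T_*/t,\,Ce^{-\lambda t}\}$,
\begin{equation}\label{eq:relative}
\begin{array}{ll}
(1-\varepsilon(t))\,\psi\le v(t)\le\psi&\quad\mbox{in }\R^N,\\[1mm]
(1-\varepsilon(t))\,m\le p(t)-p^*\le m&\quad\mbox{in }S.
\end{array}
\end{equation}
Thus, for $t>T_*$, the pressure has the singularity of the flat punch along the
whole of $\partial S$.
\end{Theorem}

The exponent $4/3$ is sharp.

\begin{Theorem}\label{th:super}
If $\Phi(s)=s^a$ with $a\ge4/3$ and the data are Hertzian, then
$p(t)\le p^*+Ce^{Ct}$ in $S$.
\end{Theorem}

Under Archard's law we also show that a bounded pressure stays bounded for a
while, so that there is a genuine blow-up time.

\begin{Theorem}\label{th:archard}
Assume hypothesis $i)$ of Theorem~{\rm\ref{th:sing}}, and that there is a
contact state for $(h,P)$ with bounded pressure $p_0$. Let
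$T_b=\sup\{T:p\in L^\infty(\R^N\times(0,T))\}$. Then
$$
\frac1{\|p_0\|_\infty}\le T_b\le T_*,\qquad\mbox{and}\qquad
\|p(t)\|_\infty\ge\frac1{T_b-t}\quad\mbox{for a.e. }t<T_b .
$$
\end{Theorem}

\section{Existence}\label{sect-exist}

We solve \eqref{eq:local} for the unknown $e=\psi-v$, and then recover the two
contact states. The natural space is
$$
\XX=\{\varphi\in H^1_{loc}(\overline\HH):\ \nabla\varphi\in L^2(\HH),\ \varphi=0\mbox{ a.e. on }S\}.
$$
Since $S$ has positive measure, $\XX$ is a Hilbert space with scalar product
$\EE$, and the trace operator is compact from $\XX$ into $L^2_{loc}(\R^N)$. No
condition is imposed at infinity. We write $\XX_0$ for the set of
$\varphi\in\XX$ whose trace vanishes in a neighbourhood of $S$.

The function $\psi$ is smaller than its limit $\psi(\infty)\le\infty$ at every
point. Fix $M>0$ with $\sup_\Omega\psi<M<\psi(\infty)$. Then $\{\psi\le M\}$ is
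compact and $\psi_M=\min\{\psi,M\}\in\XX$. By Lemma~\ref{lem:pot},
\begin{equation}\label{eq:psi}
\EE(\psi,\varphi)=-\int m\varphi=0\qquad\mbox{if $\varphi\in\XX$ is bounded and has compact support.}
\end{equation}

\subsection{The discretized problem}

For $n\ge1$ put $\tau=1/n$ and
$$
B_n(x,s)=\min\{B(x,s),\,B(x,\psi(x)),\,n\}\quad\mbox{for }x\in D,\qquad B_n=0\quad\mbox{for }x\in S.
$$
This function is bounded, continuous and nondecreasing in $s$. It vanishes
unless $x\in\Omega$ and $s>\zeta_0(x)$. Starting from $\rho_0=0$, we look for
$e_k\in\XX$, $k\ge1$, such that
\begin{equation}\label{eq:scheme}
\EE(e_k,\varphi)=\int r_k\varphi\quad\forall\varphi\in\XX,\qquad
r_k=\frac{\rho_k-\rho_{k-1}}\tau,\qquad \rho_k=B_n(x,\psi-e_k).
\end{equation}
A solution is obtained by minimizing over $\XX$ the convex, coercive functional
$$
\frac\tau2\,\EE(e,e)+\int_\Omega\int_0^{e(x)}\big(\rho_{k-1}(x)-B_n(x,\psi(x)-s)\big)\,ds\,dx .
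$$

\begin{Lemma}\label{lem:scheme}
For all $k\ge1$ we have $r_k\ge0$ and $0\le e_{k+1}\le e_k\le\psi_M$. Moreover,
with $\Omega_j=\Omega\cap\{d>1/j\}$ and constants independent of $n$,
\begin{equation}\label{eq:est}
\EE(e_k,e_k)\le C,\qquad \int\rho_1\psi_M\le C\tau,\qquad
\sum_{k\ge2}\tau\int_{\Omega_j}r_k^2\le C_j .
\end{equation}
\end{Lemma}

\noindent{\it Proof. } {\sc Step 1.} Whenever $r_k\ge0$, testing with the
negative part of $e_k$ gives $e_k\ge0$. This applies to $k=1$. Next, $r_1$
vanishes outside $\Omega$ and on the set $\{e_1\ge\psi\}$. Testing with
$(e_1-M)_+$ therefore gives $e_1\le M$. Hence $\varphi=(e_1-\psi)_+$ is bounded
and has compact support, and \eqref{eq:psi}, \eqref{eq:scheme} give
$\EE(\varphi,\varphi)=0$. Thus $e_1\le\psi_M$.

Assume that $r_k\ge0$, and let $\varphi=(e_{k+1}-e_k)_+$. Where $\varphi>0$ we
have $r_{k+1}\le0$, so $\EE(\varphi,\varphi)=\int(r_{k+1}-r_k)\varphi\le0$. It
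follows that $e_{k+1}\le e_k$, and then that $r_{k+1}\ge0$.

{\sc Step 2.} We have
$\EE(e_k,e_k)=\int r_ke_k\le\int r_k\psi_M=\EE(e_k,\psi_M)$, which implies the
first two bounds. Testing with $e_{k-1}-e_k$,
$$
\int r_k(e_{k-1}-e_k)\le\tfrac12\EE(e_{k-1},e_{k-1})-\tfrac12\EE(e_k,e_k).
$$
On $\Omega_j$ the function $\zeta_0$ is bounded away from zero, so $B_n$ is
Lipschitz in $s$, uniformly in $n$. Hence $\tau r_k\le C_j(e_{k-1}-e_k)$ there,
and the last bound follows by summing over $k$. \qed

\subsection{Existence for the evolution problem}

\noindent{\it Proof of the existence part of Theorem~\ref{th:exist}. }
{\sc Step 1. The limit.} Let $e^n(t)=e_k$ for $(k-1)\tau<t\le k\tau$. These
functions are bounded in $\XX$ and monotone in $t$. Choose a subsequence that
converges at rational times. By monotonicity, for all $t$ outside a countable
set, $e^n(t)$ converges to some $e(t)$ weakly in $\XX$, and the traces converge
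in $L^2_{loc}$. The limit is nonincreasing in $t$, and $0\le e\le\psi_M$.

Put $v=\psi-e$, and let $\rho=B(x,v)$ in $D$. Notice that $\rho=0$ in
$D\setminus\Omega$. On $\Omega_j$ we have $B_n(x,s)=B(x,s)$ for $s\le\psi(x)$ and
$n$ large. Summing \eqref{eq:scheme} over $k$ and passing to the limit, we get
\begin{equation}\label{eq:integrated}
\int_D\rho(t)\,\varphi=\int_0^t\EE(e(s),\varphi)\,ds\qquad\forall\varphi\in\XX_0 .
\end{equation}
By \eqref{eq:est}, $\rho(t)=\int_0^tr\,ds$, where $r\ge0$ and
$r\in L^2(\Omega_j\times(0,\infty))$ for all $j$. We use this formula to define
$\rho$ for every $t$. Since $\XX$ is separable, for a.e.\ $t$ we have
\begin{equation}\label{eq:weak}
\EE(e(t),\varphi)=\int_Dr(t)\,\varphi\qquad\forall\varphi\in\XX_0 .
\end{equation}
This identity extends to all $\varphi\in\XX$ such that $0\le\varphi\le C\psi$.
Indeed, $(\varphi-\epsilon)_+\in\XX_0$ because $\psi$ is continuous, and we can
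let $\epsilon\to0$ by monotone convergence.

{\sc Step 2. The pressure on $S$.} Fix a time at which \eqref{eq:weak} holds.
Let $\varphi\in C_c^\infty(\overline\HH)$, $\varphi\ge0$, and
$\theta_\epsilon(s)=\min\{s/\epsilon,1\}$. Take $\varphi\,\theta_\epsilon(e)$ in
\eqref{eq:weak}, drop the nonnegative term containing $\theta_\epsilon'$, and let
$\epsilon\to0$. Do the same with $\varphi\,\theta_\epsilon(v)$, using
\eqref{eq:psi}. The results are
$$
\EE(e,\varphi)\le\int_Dr\varphi,\qquad\EE(v,\varphi)\le0 .
$$
By the second inequality, the functional
$$
\nu(\varphi)=-\EE(v,\varphi)=\int m\varphi+\EE(e,\varphi)
$$
is a nonnegative Radon measure. It coincides with $r\,dx$ outside $S$, so
$r\in L^1(D)$. By the first inequality, $\nu\le m\,dx$ on $S$. Thus $\nu$ has a
density on $\R^N$, which we still call $r$, and $0\le r\le m$ on $S$.

If $\varphi=1$ near $S\cup\overline\Omega$, then $1-\varphi\in\XX_0$, and
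\eqref{eq:weak} gives $\EE(e,\varphi)=0$. Hence $\int r=\int m=F$. The even
reflection of $v+Gr$ is harmonic in $\R^{N+1}$ and grows at most
logarithmically, so it is constant. Therefore $r$ is a pressure, and
$v=\mbox{const}-Gr$.

{\sc Step 3. The contact states.} Let $\zeta=\max\{\zeta_0,v\}$ and
$w=\zeta-\zeta_0$. On $S$ we have $\zeta=v=w=0$. In $D$ we have
$\rho=\int_{\zeta_0}^\zeta d\sigma/\Phi(\sigma)$, which defines $\zeta$ for every
$t$ and shows that $\partial_tw=\Phi(\zeta)r$ and $w(0)=0$. If $v<\zeta$ then
$\rho=0$, and $r=\partial_t\rho=0$ a.e.\ on $\{\rho=0\}$. So $(r,v)$ is a contact
state for $(\zeta,F)$.

Recall that $p^*=0$ in $D$. Then $(p^*,u^*)$ is a contact state for $(h+w,P^*)$,
with gap $\zeta$, and $(p^*+r,u^*+v)$ is a contact state for $(h+w,P)$, with gap
$\zeta-v$. Hence $w$ is a solution, $p=p^*+r$, and \eqref{eq:structure} holds. \qed

\noindent{\it Remark. } By Lemma~\ref{lem:pot}\,$iii)$, for a.e.\ $x\in S$,
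\begin{equation}\label{eq:onS}
p(x,t)-p^*(x)=\gamma\int_D\frac{v(z,t)}{|x-z|^{N+1}}\,dz,\qquad
m(x)=\gamma\int_D\frac{\psi(z)}{|x-z|^{N+1}}\,dz .
\end{equation}
Bounds on the slip thus become bounds on the pressure in the stick zone.

\section{Uniqueness}\label{sect-uniq}

We begin with an inequality of Kato type for contact states.

\begin{Lemma}\label{lem:kato}
Let $(p_i,u_i)$ be contact states for $(h_i,P_i)$, $i=1,2$, with $P_1\le P_2$.
Then
\begin{equation}\label{eq:kato}
\int_{\{h_1>h_2\}}(p_1-p_2)\le0 .
\end{equation}
If $h_1\le h_2$, then $u_1\le u_2$.
\end{Lemma}

\noindent{\it Proof. } The function $U=u_1-u_2$ has a limit
$\ell\in[-\infty,\infty)$ at infinity. Let
$\theta(s)=\min\{1,(s/\epsilon-1)_+\}$, with $\epsilon$ so small that
$\ell\notin[\epsilon,2\epsilon]$. Then $\theta(U)$ is constant outside a compact
set, and Lemma~\ref{lem:pot} gives
$$
\int(p_1-p_2)\,\theta(U)=-\int_\HH\theta'(U)|\nabla U|^2+(P_1-P_2)\,\theta(\ell)
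\le-\int_\HH\theta'(U)|\nabla U|^2 .
$$
Where $p_1>p_2$ we have $u_1=h_1$, and so $U\ge h_1-h_2$. Where $p_1<p_2$ we have
in the same way $U\le h_1-h_2$. Therefore
$$
\int(p_1-p_2)\,\theta(h_1-h_2)\le-\int_\HH\theta'(U)|\nabla U|^2\le0,
$$
and \eqref{eq:kato} follows as $\epsilon\to0$.

If $h_1\le h_2$ the left-hand side vanishes, so $\theta(U)$ is constant. The
constant is zero, because $U\le h_1-h_2\le0$ on $\{p_2>0\}$. Hence
$U\le\epsilon$ for all small $\epsilon$. \qed

\noindent{\it End of the proof of Theorem~\ref{th:exist}. } Let $w$ be any
solution. Since $w\ge0$, Lemma~\ref{lem:kato} applied with the load $P^*$ shows
that $0\le g^*\le\zeta_0+w$. For a.e.\ $x\in S$, (H1) then gives
$w(x,t)\le L\int_0^tw\,p\,ds$ on bounded time intervals, with $L$ depending on
$x$ and the interval. Since $p(x,\cdot)$ is locally integrable for a.e.\ $x$,
Gronwall's lemma implies $w=0$ on $S$. Consequently $(p^*,u^*)$ is the contact
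state for $(h+w,P^*)$, and $g^*=\zeta_0+w$. Integrating the equation in $D$ we
find
$$
\rho(x,t):=\int_0^tp\,ds=B(x,\zeta_0+w).
$$
If $w_1$ and $w_2$ are two solutions, the sets $\{w_1>w_2\}$ and
$\{x\in D:\rho_1>\rho_2\}$ therefore coincide. By \eqref{eq:kato},
$$
\int_D(\rho_1-\rho_2)_+(t)=\int_0^t\int_{\{w_1>w_2\}}(p_1-p_2)\,dx\,ds\le0 .
$$
Hence $w_1\le w_2$, and by symmetry $w_1=w_2$. \qed

\section{Convergence to the limit profile}\label{sect-limit}

\subsection{A barrier}

The next lemma turns a bound on the accumulated pressure into a pointwise bound
on $e=\psi-v$.

\begin{Lemma}\label{lem:barrier}
Let $0<\eta\le1$, $0\le t_1<t_2$, $\epsilon\ge0$ and $A\ge0$. Assume that
$$
\rho(t_2)-\rho(t_1)\le A\,\frac{\psi^{1+\eta}}d\qquad\mbox{in }\Omega\cap\{\psi>\epsilon\}.
$$
Then, for $t\ge t_2$,
$$
e(t)\le\epsilon+\frac{C_\eta A}{t_2-t_1}\,\psi_M\qquad\mbox{in }\R^N .
$$
\end{Lemma}

\noindent{\it Proof. } {\sc Step 1.} Define
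$$
f(s)=s-\frac{s^{1+\eta}}{(1+\eta)M^\eta}\quad\mbox{for }0\le s\le M,\qquad
f(s)=f(M)\quad\mbox{for }s\ge M .
$$
This function is concave and $C^1$, and $f'$ is locally Lipschitz in
$(0,\infty)$. Put $\Psi=f(\psi)$ on $\R^N$, so that $0\le\Psi\le\psi_M$. Since
$\Lambda\psi=0$ in $D$, for $x\in D$ we have
$$
\Lambda\Psi(x)=\gamma\int\frac{f(\psi(x))+f'(\psi(x))(\psi(z)-\psi(x))-f(\psi(z))}{|x-z|^{N+1}}\,dz .
$$
The numerator is nonnegative by concavity, so $\Lambda\Psi\ge0$ in $D$. For
$z\in S$ and $x\in\Omega$ it equals
$\frac\eta{1+\eta}M^{-\eta}\psi(x)^{1+\eta}$. As $S$ is Lipschitz,
$\int_S|x-z|^{-N-1}dz\ge c/d(x)$ in $\Omega$. Therefore
\begin{equation}\label{eq:barrier}
C_\eta\,\Lambda\Psi\ge\psi^{1+\eta}/d\qquad\mbox{in }\Omega .
\end{equation}

{\sc Step 2.} Extend $\Psi$ to $\HH$ by its Poisson integral. The trace
$\Psi-f(M)$ has compact support and belongs to $H^{1/2}(\R^N)$. Hence
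$\Psi\in\XX$ and $|\nabla\Psi|=O(|X|^{-N-1})$ at infinity. Green's formula gives
$\EE(\Psi,\varphi)=\int_D\varphi\,\Lambda\Psi$ for bounded $\varphi\in\XX_0$.

Let $W=\int_{t_1}^{t_2}e\,dt$, take $\epsilon'>\epsilon$, and put
$$
\varphi=\big(W-(t_2-t_1)\epsilon'-C_\eta A\,\Psi\big)_+ .
$$
Since $W\le(t_2-t_1)\psi_M$, this function is bounded and vanishes on
$\{\psi\le\epsilon'\}$. In particular $\varphi\in\XX_0$. By
\eqref{eq:integrated} and \eqref{eq:barrier},
$$
\EE(\varphi,\varphi)=\int_D\big(\rho(t_2)-\rho(t_1)-C_\eta A\,\Lambda\Psi\big)\varphi\le0,
$$
so $\varphi=0$. Finally, $(t_2-t_1)e(t)\le W$ for $t\ge t_2$, because $e$ is
nonincreasing. \qed

\subsection{Proof of Theorem \ref{th:limit}}

Let $\epsilon>0$. The closure of $\Omega\cap\{\psi>\epsilon\}$ is a compact
subset of $D$. On it, $\rho(t)\le B(x,\psi)\le A_\epsilon\psi^2/d$ for all $t$.
Lemma~\ref{lem:barrier} with $\eta=1$ and $t_1=0$ gives
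$e(t)\le\epsilon+C_\epsilon/t$. Thus $e(t)\to0$ uniformly, and the first claim
follows from $0\le(\psi-\zeta_0)_+-w\le e$.

By \eqref{eq:onS}, $r(t)=p(t)-p^*$ increases to $m$ on $S$, and so converges to
$m$ in $L^1(S)$. Since $r$ and $m$ have the same mass, $\int_Dr(t)\to0$. \qed

\section{Formation of the singularity}\label{sect-sing}

\subsection{Exponents below $4/3$}

\noindent{\it Proof of Theorem~\ref{th:sing}. } {\sc Step 1.} We claim that for
some $\eta\in(0,1]$ and $A>0$,
\begin{equation}\label{eq:source}
B(x,\psi)+\psi^{1-a}\le A\,\frac{\psi^{1+\eta}}d\qquad\mbox{in }\Omega .
\end{equation}
In case $i)$ the left-hand side is $\log(\psi/\zeta_0)+1\le C(1+|\log d|)$. By
Lemma~\ref{lem:punch}, $\psi\ge c\,d^\alpha$ with $\alpha<1$, so it is enough to
take $(1+\eta)\alpha<1$. In case $ii)$ the left-hand side is at most
$C\zeta_0^{1-a}\le C\,d^{-3(a-1)/2}$, whereas
$\psi^{1+\eta}/d\ge c\,d^{-(1-\eta)/2}$. We take $\eta=4-3a$.

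{\sc Step 2.} Since $\rho(t)\le B(x,\psi)$, Lemma~\ref{lem:barrier} with
$\epsilon=t_1=0$ gives
$$
e(t)\le\frac{T_*}t\,\psi,\qquad T_*=C_\eta A .
$$

{\sc Step 3.} Suppose that $e\le\beta\psi$ from some time $t_1$ on, with
$\beta\le1/2$. For $t_2>t_1$ we have in $\Omega$
$$
\rho(t_2)-\rho(t_1)\le\int_{(1-\beta)\psi}^\psi\frac{d\sigma}{\sigma^a}
\le2^a\beta\,\psi^{1-a}\le2^a\beta A\,\frac{\psi^{1+\eta}}d .
$$
By Lemma~\ref{lem:barrier}, $e\le\frac\beta2\psi$ from the time $t_1+2^{a+1}T_*$
on. Starting at $t_1=2T_*$ and iterating, we get $e(t)\le Ce^{-\lambda t}\psi$
with $\lambda=(\log2)/(2^{a+1}T_*)$.

This proves the first line of \eqref{eq:relative}. The second follows from it by
\eqref{eq:onS}. \qed

\subsection{Exponents $a\ge4/3$}

\noindent{\it Proof of Theorem~\ref{th:super}. } Fix $t$ and let
$E=\{v(t)>2\zeta_0\}$, a subset of $\Omega$.

{\sc Step 1.} We show that $E$ is thin at each boundary point:
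\begin{equation}\label{eq:thin}
\int_E\frac{dz}{|z-x|^N}\le Ct\qquad\mbox{for all }x\in\partial S .
\end{equation}
On $E$ we have
$\rho(t)\ge2^{-a}\zeta_0^{1-a}\ge c\,d^{-3(a-1)/2}\ge c\,d^{-1/2}$. Take an open
ball containing $S\cup\overline\Omega$, let $O$ be its intersection with $D$, and
let $G_O$ be the Green function of $\Lambda$ in $O$. The function
$W=\int_0^te\,ds$ is nonnegative, and $\Lambda W=\rho(t)$ in $O$ by
\eqref{eq:integrated}. By the maximum principle it lies above the Green potential
of any bounded, compactly supported function between $0$ and $\rho(t)$. Hence
$$
\int_OG_O(x',z)\,\rho(z,t)\,dz\le W(x')\le t\,\psi(x')\le Ct\,d(x')^{1/2}
$$
for a.e.\ $x'\in O$. Divide by $d(x')^{1/2}$ and let $x'\to x$. Fatou's lemma and
Lemma~\ref{lem:green}\,$i)$ give
$\int_\Omega\rho(z,t)\,d(z)^{1/2}|z-x|^{-N}dz\le Ct$, and \eqref{eq:thin}
follows.

{\sc Step 2.} Fix $x\in\partial S$ and put
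$$
\Pi(\ell)=\int_{|z-x|>\ell}\frac{v(z,t)}{|z-x|^{N+1}}\,dz,\qquad\ell\ge0 .
$$
It is nonincreasing, and finite for $\ell>0$. Let $z\ne x$ and $\varrho=|z-x|$.
Average the inequality of Lemma~\ref{lem:green}\,$ii)$ over
$R\in(3\varrho,4\varrho)$. Since $v\ge0$, we obtain
$$
v(z)\le C\varrho\int_{|z'-z|>3\varrho}\frac{v(z')}{|z'-z|^{N+1}}\,dz'
\le C\varrho\,\Pi(\varrho).
$$
We use this bound on $E$. Outside $E$ we have $v\le\min\{2\zeta_0,\psi\}$, which
is $O(|z-x|^{3/2})$ near $x$ and grows at most logarithmically. Therefore
$$
\Pi(\ell)\le C+C\int_{E\cap\{|z-x|>\ell\}}\frac{\Pi(|z-x|)}{|z-x|^N}\,dz .
$$
Gronwall's lemma, applied for decreasing $\ell$, and \eqref{eq:thin} give
$\Pi(0)\le Ce^{Ct}$, uniformly in $x\in\partial S$.

{\sc Step 3.} Let $x_0\in S$, and let $x$ be a nearest point of $\partial S$.
For $z\in D$ we have $|z-x|\le2|z-x_0|$. By \eqref{eq:onS},
$p(x_0,t)-p^*(x_0)\le2^{N+1}\gamma\,\Pi(0)$. \qed

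\subsection{The blow-up time for Archard's law}\label{sect-archard}

\noindent{\it Proof of Theorem~\ref{th:archard}. } Put $L=\|p_0\|_\infty$ and
$\Theta(t)=1/(1-Lt)$. We will show that
\begin{equation}\label{eq:short}
\|p(t)\|_\infty\le L\,\Theta(t)\qquad\mbox{for a.e. }t<1/L .
\end{equation}

{\sc Step 1. Comparison.} For $i=1,2$, let $\zeta_i(t)$ vanish on $S$ and be
positive in $D$, and let $(r_i,v_i)$ be a contact state for $(\zeta_i(t),F_i(t))$.
Assume that $F_1\le F_2$, $\zeta_1(0)\le\zeta_2(0)$, and
$$
\partial_t\log\zeta_1\le r_1,\qquad\partial_t\log\zeta_2\ge r_2\qquad\mbox{in }D,
$$
the logarithms being absolutely continuous in time. Then $\zeta_1\le\zeta_2$,
since by \eqref{eq:kato}
$$
\int_D\Big(\log\frac{\zeta_1}{\zeta_2}\Big)_+(t)\le\int_0^t\int_{\{\zeta_1>\zeta_2\}}(r_1-r_2)\,dx\,ds\le0 .
$$
Our solution $\zeta=\zeta_0+w$ satisfies $\partial_t\log\zeta=r$ in $D$, with
load $F$.

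{\sc Step 2. The stick zone.} Let $(p_0,u_0)$ be the contact state for $(h,P)$,
and put $r_0=p_0-p^*$, $v_0=u_0-u^*$. By Lemma~\ref{lem:kato},
$0\le v_0\le\zeta_0$. So $v_0=0$ on $S$, and $r_0\ge0$ on $S$ by
Lemma~\ref{lem:pot}\,$iii)$. In $D$ we have $r_0=p_0$. Thus $(r_0,v_0)$ is a
contact state for $(\zeta_0,F)$.

It follows that $(\Theta r_0,\Theta v_0)$ is a contact state for
$(\Theta\zeta_0,\Theta F)$. Since $\partial_t\log\Theta=L\Theta\ge\Theta r_0$ in
$D$, Step 1 gives $\zeta(t)\le\Theta(t)\zeta_0$. Then $v\le\Theta v_0$ by
Lemma~\ref{lem:kato}, and $r\le\Theta r_0$ on $S$ by
Lemma~\ref{lem:pot}\,$iii)$. Hence $p\le\Theta p_0$ on $S$.

{\sc Step 3. The slip zone.} Let $0<s<1/L$ and $\kappa=\Theta(s)$. The function
$\kappa\,\zeta(x,\kappa t)$ solves the same equation as $\zeta$, with the larger
load $\kappa F$. By Step 2 it starts above $\zeta(x,s)$. Step 1 gives
$\zeta(t+s)\le\kappa\,\zeta(\kappa t)$, that is,
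$$
\rho(x,t+s)-\rho(x,\kappa t)\le\log\kappa\qquad\mbox{in }D .
$$
Dividing by $s$ and letting $s\to0$ we get $(1-Lt)\,p\le L$ a.e.\ in $D$. This
completes the proof of \eqref{eq:short}.

Thus $T_b\ge1/L$, and $T_b\le T_*$ by Theorem~\ref{th:sing}. The same argument
can be started at a.e.\ time $t<T_b$, with $(\zeta(t),r(t),v(t))$ in place of
$(\zeta_0,r_0,v_0)$. It gives $T_b\ge t+1/\|p(t)\|_\infty$. \qed

\section{Comments and extensions}\label{sect-comments}

\noindent{\sc An explicit time. } Consider Hertz's problem with $N=1$ and
Archard's law. Then $S=[-b,b]$ for some $b>0$, and
$$
m=\frac F{\pi\sqrt{b^2-x^2}},\qquad\psi=\frac F\pi\mathop{\rm arccosh}\frac{|x|}b .
$$
The function $\int_0^te\,ds$ vanishes on $S$, and $e=\mbox{const}+G(r-m)$. Hence
the restriction of $\int_0^t(m-r)\,ds$ to $S$ is the balayage of $\rho(t)$ onto
$S$. The balayage of a unit mass at $z$ has density
$\sqrt{z^2-b^2}\big/\big(\pi|z-x|\sqrt{b^2-x^2}\big)$, see \cite{ST}. Since
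$\rho(t)\le\log(\psi/\zeta_0)$ in $\Omega$, the latter function is even, and $r$
increases on $S$, we obtain
$$
p(t)-p^*\ge\Big(1-\frac{T_1}t\Big)m\quad\mbox{in }S,\qquad
T_1=\frac1F\int_\Omega\frac{|z|}{\sqrt{z^2-b^2}}\,\log\frac{\psi(z)}{\zeta_0(z)}\,dz<\infty .
$$
So the inverse square root singularity is present for $t>T_1$.

\medskip

\noindent{\sc Open questions. } We do not know whether the rate $1/(T_b-t)$ in
Theorem~\ref{th:archard} is attained, nor whether the full singularity is present
immediately after $T_b$. Our results concern the continuous-time model
\eqref{eq:main}. They do not cover elastically dissimilar bodies, for which the
normal and tangential problems are coupled, or wear laws that are nonlinear in
the pressure.

\section{Appendix}

\begin{Lemma}\label{lem:pot}
Let $f$ be a difference of two pressures and $u=\delta-Gf$. Then

\noindent $i)$ $u\in H^1_{loc}(\overline\HH)$;

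\noindent $ii)$ $\EE(u,\varphi)=-\int f\,(\varphi-\varphi(\infty))$ for every
bounded $\varphi\in H^1_{loc}(\overline\HH)$ that is constant outside a compact
set;

\noindent $iii)$ if $u=0$ a.e.\ on $S$, then
$f(x)=\gamma\int_Du(z)|x-z|^{-N-1}dz$ for a.e.\ $x\in S$.
\end{Lemma}

\noindent{\it Proof. } Mollify $f$. The corresponding potentials are smooth up to
the boundary and locally uniformly bounded, and they satisfy $ii)$ by Green's
formula. Taking as $\varphi$ the potential times the square of a cut-off
function, we bound them in $H^1_{loc}$. This gives $i)$, and $ii)$ for smooth
$\varphi$. The general case follows by approximating $\varphi$ boundedly.

For $iii)$, note that $u$ grows at most logarithmically, so it is the Poisson
integral of its trace. At interior points of $S$ it is smooth up to the boundary,
and $f=\partial_yu=\lim_{y\to0}u/y$, which is the stated integral. Finally,
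$|\partial S|=0$. \qed

\begin{Lemma}\label{lem:punch}
The flat punch distribution $m$ is a pressure. The function $\psi$ is continuous
in $\overline\HH$, vanishes on $S$ and is positive elsewhere. There are
$0<\alpha'\le\alpha<1$ such that
$$
c\,d^\alpha\le\psi\le C\,d^{\alpha'}\quad\mbox{on bounded subsets of }D,\qquad
c\,d^{\alpha-1}\le m\le C\,d^{\alpha'-1}\quad\mbox{on }S .
$$
If $\partial S$ is $C^{1,1}$, one can take $\alpha=\alpha'=1/2$.
\end{Lemma}

\noindent{\it Proof. } Regard $S$ as a compact subset of $\R^{N+1}$, and $m$ as a
measure. All points of $S$ are regular by Wiener's criterion, which gives the
continuity and positivity of $\psi$, see \cite{La}. The trace of $\psi$ is
nonnegative, satisfies $\Lambda\psi=0$ in $D$ and vanishes on $S$. The bounds on
$\psi$ are the boundary decay estimates for such functions. See \cite{Bo} for
Lipschitz sets, and \cite{CKS} for $C^{1,1}$ sets, which include the case $N=1$.

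For $x\in S$ and $0<y<1$, the Poisson formula gives $\psi(x,y)\le Cy^{\alpha'}$.
On the other hand,
$$
\psi(x,y)=\int\big(K(x-z,0)-K(x-z,y)\big)\,dm(z)\ge c\,y^{1-N}m(\{|z-x|<y\}).
$$
Hence $m$ does not charge $\partial S$, which has finite $(N-1)$-dimensional
measure. In the interior of $S$, $m$ has the density \eqref{eq:onS}, and its
bounds follow from those on $\psi$. \qed

The last lemma records two known results. The first is a consequence of the
two-sided Green function estimates of Chen, Kim and Song \cite{CKS}. The second
is the mean value inequality of M.~Riesz for functions with $\Lambda v\le0$, see
\cite{La}.

\begin{Lemma}\label{lem:green}
$i)$ Let $O\subset\R^N$ be a bounded $C^{1,1}$ open set, $d_O$ the distance to
$\partial O$, and $G_O$ the Green function of $\Lambda$ in $O$. For
$x\in\partial O$ and $z\in O$,
$$
\liminf_{x'\to x}\frac{G_O(x',z)}{d_O(x')^{1/2}}\ge c\,\frac{d_O(z)^{1/2}}{|z-x|^N},
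\qquad c=c(O)>0 .
$$
$ii)$ If $v=\delta-Gr$, where $r$ is a pressure, then for $z\in\R^N$ and $R>0$,
$$
v(z)\le\frac{\Gamma(N/2)}{\pi^{N/2+1}}\int_{|z'-z|>R}
\frac{R\,v(z')}{(|z'-z|^2-R^2)^{1/2}\,|z'-z|^N}\,dz' .
$$
\end{Lemma}

\end{document}
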